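\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm{Mat}}

\title[\'Etale modules and triangular matrices]{\'Etale modules with symplectic or orthogonal factors via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M10; Secondary 20G05, 20G20}

\begin{document}

\begin{abstract}
A module for a complex linear algebraic group is super-\'etale if it contains an open orbit on which the group acts freely. Burde, Globke and Minchenko disproved a conjecture of Popov by constructing such a module for $\Sp_n\times\GL_{2n-1}\times\cdots\times\GL_1$, for every $n\geq1$. We give a short proof of their theorem. Instead of computing a descending sequence of generic stabilizers, we write down one point and observe that any matrices fixing it are triangular. The symplectic condition then forces them to be identity matrices. The same observation shows that their module for $\SO_n\times\GL_{n-1}\times\cdots\times\GL_1$ is \'etale, with generic stabilizer $(\ZZ/2\ZZ)^{n-1}$.
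\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex linear algebraic group. A finite-dimensional rational $G$-module $V$ is called \emph{\'etale} if $\dim V=\dim G$ and some orbit is Zariski-open in $V$. The points of this orbit have finite stabilizers, and $V$ is called \emph{super-\'etale} when these are trivial.

Groups with super-\'etale modules arise in Popov's work \cite{Popov} on subgroups of the Cremona groups. The basic example is $\GL_n$, acting on $n\times n$-matrices by left multiplication. In the formulation of \cite{BGM}, Popov conjectured:

\emph{The only reductive groups with a super-\'etale module are the products of general linear groups.}

The main result of Burde, Globke and Minchenko \cite[Theorem 2.4]{BGM} refutes this:

\emph{For every $n\geq1$, the space
\[
\CC^{2n}\oplus\Mat_{2n,2n-1}\oplus\Mat_{2n-1,2n-2}\oplus\cdots\oplus\Mat_{2,1}
\]
is a super-\'etale module for $\Sp_n\times\GL_{2n-1}\times\cdots\times\GL_1$.}

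Their proof is an induction on $n$ that starts from the largest summands. Each step computes a stabilizer isomorphic to $\Sp_{n-1}$, decomposes the next summand under it, computes a second stabilizer, and identifies what is left with the module for $n-1$. The embedding of the symplectic factor changes twice in each step and has to be followed throughout.

In Section \ref{sec:modules} we prove the theorem, for the same group and the same action, by starting from the smallest summand, where the symplectic form plays no role. For a suitable point, triangularity passes from each component of a stabilizing element to the next. The form is then needed only once, to see that a triangular symplectic matrix is block diagonal (Section \ref{sec:Sp}). No intermediate symplectic groups occur and no summand has to be decomposed. The orthogonal family of \cite[Theorem 2.8]{BGM} follows in the same way, together with its generic stabilizer (Section \ref{sec:SO}). The non-existence theorem for factors $\mathrm{F}_4$ and $\mathrm{E}_8$ in \cite[Section 4]{BGM} is an independent result, which we do not treat.

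Some comments on earlier work will place the argument. The modules, and the dimension count that reduces the problem to a stabilizer, are taken from \cite{BGM}. The other two ingredients have classical sources. First, chains of linear maps are a standard way of encoding flags, see for example Magyar, Weyman and Zelevinsky \cite{MWZ}. The resulting link between prehomogeneous modules and parabolic subgroups of $\GL_m$ is used in F.~Sato's work on Eisenstein series for quadratic forms and on weakly spherical spaces \cite{Sato82,Sato97}. Lemma \ref{lem:triangular} is a matrix version of this link, adapted to the action in \cite{BGM}. Second, comparing a triangular isometry with its inverse transpose is the usual way to determine the ambiguity in the QR decomposition and in its symplectic analogue, the SR decomposition (for the latter, see \cite{FR}). What we add is the choice of a point for which these two observations give the whole proof. A different source of \'etale modules, the theory of nilpotent orbits, was examined by Dietrich, Globke and Origlia \cite[Proposition 2.1]{DGO}. It produces only simple factors of types $\mathrm A$, $\mathrm B$ and $\mathrm D$, and so does not account for the symplectic family.

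\subsection*{Notations and conventions}

We work over $\CC$. As in \cite{BGM}, the group $\Sp_n$ consists of matrices of size $2n$, so it has dimension $n(2n+1)$. We write $\Mat_{p,q}$ for the space of $p\times q$-matrices, $I_k$ for the identity matrix, $e_1,e_2,\ldots$ for the standard basis vectors, and $A^{-\top}$ for the inverse of the transpose $A^\top$.

Let $R_k$ be the $k\times k$-matrix with ones on the antidiagonal and zeros elsewhere. Then $R_k^2=I_k$. The map $M\mapsto R_kMR_k$ reverses the order of the rows and of the columns, so it turns lower triangular matrices into upper triangular ones.

\section{Preliminaries on open orbits}\label{sec:prelim}

We need one textbook fact on algebraic group actions: every orbit $G.x$ is open in its closure and has dimension $\dim G-\dim G_x$, where $G_x$ is the stabilizer of $x$ (see \cite[2.3.3 and 5.3.2]{Springer}). It allows us to work with a point that is not known in advance to be in general position.

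\begin{lemma}\label{lem:orbit}
Let $V$ be a rational $G$-module with $\dim V=\dim G$, and let $x\in V$ have finite stabilizer. Then $G.x$ is open. Thus $V$ is \'etale, and it is super-\'etale if $G_x$ is trivial.
\end{lemma}

\begin{proof}
The orbit has dimension $\dim V$, so its closure is $V$.
\end{proof}

\section{The modules for $\Sp_n$ and $\SO_n$}\label{sec:modules}

Let $m\geq2$, let $K$ be a closed subgroup of $\GL_m$, and put
\[
G=K\times\GL_{m-1}\times\cdots\times\GL_1,
\qquad
E_m=\Mat_{m,m-1}\oplus\cdots\oplus\Mat_{2,1}.
\]
Following \cite{BGM}, we let $(A_m,\ldots,A_1)\in G$ act on $(X_{m-1},\ldots,X_1)\in E_m$ by
\begin{equation}\label{eq:action}
X_k\mapsto A_{k+1}X_kA_k^\top,\qquad k=1,\ldots,m-1.
\end{equation}
Since $\dim\Mat_{k+1,k}-\dim\GL_k=k$, we have
\begin{equation}\label{eq:dim}
\dim G-\dim E_m=\dim K-\frac{m(m-1)}{2}.
\end{equation}
For both families we use the point
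\[
P=(P_{m-1},\ldots,P_1)\in E_m,
\qquad
P_k=\begin{pmatrix}R_k\\0\end{pmatrix}\in\Mat_{k+1,k}.
\]

\begin{lemma}\label{lem:triangular}
The projection $(A_m,\ldots,A_1)\mapsto A_m$ maps the stabilizer $G_P$ bijectively onto the group of upper triangular matrices in $K$.
\end{lemma}

\begin{proof}
The involution $\theta(A)=R_kA^{-\top}R_k$ of $\GL_k$ preserves upper triangularity. Multiplying the equation $A_{k+1}P_kA_k^\top=P_k$ on the right by $A_k^{-\top}R_k$, we find that it is equivalent to
\begin{equation}\label{eq:step}
A_{k+1}\begin{pmatrix}I_k\\0\end{pmatrix}
=\begin{pmatrix}\theta(A_k)\\0\end{pmatrix},
\qquad\text{that is,}\qquad
A_{k+1}=\begin{pmatrix}\theta(A_k)&*\\0&*\end{pmatrix}.
\end{equation}
The $1\times1$-matrix $A_1$ is upper triangular. For an element of $G_P$, it follows from \eqref{eq:step} that $A_2,\ldots,A_m$ are upper triangular too. Conversely, for an upper triangular $A_{k+1}\in\GL_{k+1}$, exactly one $A_k$ satisfies \eqref{eq:step}, and it is again upper triangular. So each upper triangular $A_m\in K$ extends to exactly one element of $G_P$.
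\end{proof}

\subsection{The super-\'etale family with factor $\Sp_n$}\label{sec:Sp}

Let $J$ be the block diagonal matrix with $n$ diagonal blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We take $m=2n$ and
\[
K=\Sp_n=\{A\in\GL_{2n}\mid A^\top JA=J\}.
\]
The group $G$ acts on $V=\CC^{2n}\oplus E_{2n}$, on the first summand through the standard representation of $\Sp_n$ and on the second by \eqref{eq:action}. Put
\[
v=e_2+e_4+\cdots+e_{2n}\in\CC^{2n}.
\]

\begin{lemma}\label{lem:symplectic}
If $A\in\Sp_n$ is upper triangular and $Av=v$, then $A=I_{2n}$.
\end{lemma}

\begin{proof}
Divide all matrices into $2\times2$-blocks. In the equation $A=J^{-1}A^{-\top}J$, the left side is block upper triangular and the right side is block lower triangular. Hence $A$ is block diagonal. Each diagonal block is upper triangular and lies in $\Sp_1=\mathrm{SL}_2$, so it has the form $\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$. As $Av=v$, this block fixes $\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)$, which gives $b=0$ and $a=1$.
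\end{proof}

Now suppose that $g=(A_{2n},\ldots,A_1)\in G$ fixes $(v,P)\in V$. Then $A_{2n}$ is upper triangular by Lemma \ref{lem:triangular}, so $A_{2n}=I_{2n}$ by Lemma \ref{lem:symplectic}. The injectivity in Lemma \ref{lem:triangular} gives $g=1$. Moreover, by \eqref{eq:dim},
\[
\dim G-\dim E_{2n}=n(2n+1)-n(2n-1)=2n,
\]
so $\dim G=\dim V$. Lemma \ref{lem:orbit} applies, and we have proved the main theorem:

\begin{thm}[Burde, Globke, Minchenko]\label{thm:Sp}
For every $n\geq1$, the module $\CC^{2n}\oplus E_{2n}$ for the group $\Sp_n\times\GL_{2n-1}\times\cdots\times\GL_1$ is super-\'etale. Its open orbit is the orbit of $(v,P)$.
\end{thm}

\begin{rmk}
The center $\{\pm1\}\times(\CC^\times)^{2n-1}$ of this group is disconnected, whereas a product of general linear groups has connected center. So Theorem \ref{thm:Sp} contradicts Popov's conjecture for each $n\geq1$.
\end{rmk}

\begin{rmk}
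The further super-\'etale family noted in \cite[Remark 2.6]{BGM} comes from the same lemmas. Take $m=2n+1$, and embed $K=\Sp_n$ in $\GL_{2n+1}$ by its action on $\CC\oplus\CC^{2n}$, trivial on the first summand. In the basis $(1,v),(0,e_1),\ldots,(0,e_{2n})$, an element $A\in\Sp_n$ has the matrix
\[
\begin{pmatrix}1&0\\Av-v&A\end{pmatrix}.
\]
By Lemma \ref{lem:symplectic}, this is upper triangular only for $A=I_{2n}$, so $G_P$ is trivial. The right side of \eqref{eq:dim} is zero. Hence $E_{2n+1}$ is a super-\'etale module for $\Sp_n\times\GL_{2n}\times\cdots\times\GL_1$.
\end{rmk}

\subsection{The \'etale family with factor $\SO_n$}\label{sec:SO}

Finally, take $m=n\geq2$ and
\[
K=\SO_n=\{A\in\GL_n\mid A=A^{-\top},\ \det A=1\}.
\]
Then $\dim G=\dim E_n$ by \eqref{eq:dim}. If $A\in\SO_n$ is upper triangular, then $A=A^{-\top}$ is also lower triangular. So the upper triangular elements of $\SO_n$ are exactly the diagonal matrices with entries $\pm1$ and determinant $1$. Lemmas \ref{lem:triangular} and \ref{lem:orbit} now give \cite[Theorem 2.8]{BGM}, along with the generic stabilizer:

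\begin{thm}\label{thm:SO}
For every $n\geq2$, the module $E_n$ for the group $\SO_n\times\GL_{n-1}\times\cdots\times\GL_1$ is \'etale. The point $P$ lies in the open orbit, and its stabilizer is isomorphic to $(\ZZ/2\ZZ)^{n-1}$.
\end{thm}

\end{document}
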